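\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{algo}{Algorithm}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}}

\title{Online Contention Resolution for Matchings:\\
Above and Below the Independence Benchmark}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Platforms that match supply with demand in real time often round a fractional
plan with an online contention resolution scheme (OCRS). For matchings under
adversarial edge arrivals, the \emph{independence benchmark}
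$\alpha^*=(3-\sqrt5)/2\approx0.38197$ has been conjectured to be the optimal
selectability. Aminian, Niazadeh and Nuti recently attained it on bipartite
graphs and proved that no stationary scheme does better.

We show that the benchmark is optimal neither for bipartite graphs nor for
general graphs. Our main idea is \emph{overbooking}. With high probability we
follow a maximum-entropy distribution whose marginals are slightly too large to
implement, and otherwise we serve only the edges that this plan shortchanges.
The gain is linear in the amount of overbooking, while the cost is quadratic.

For bipartite graphs, this gives a $0.3826$-selectable OCRS. For general graphs,
we prove that the maximum-entropy stationary scheme is
$(\sqrt3-1)/2$-selectable, as Aminian, Niazadeh and Nuti conjectured.
Overbooking raises this to $0.3664$; the best previous guarantee was $0.344$.
Finally, no OCRS for general graphs is $0.38$-selectable, improving the previous
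upper bound of $0.390$. Hence bipartite graphs are strictly easier than general
graphs, and the benchmark lies strictly between their optimal constants.
\end{abstract}

\section{Introduction}

Ride-hailing services, labor marketplaces and exchanges must commit to a match
before they learn which other matches will become available. A standard approach
is to compute a fractional matching $x$ from distributional information and then
round it online. Online contention resolution schemes \citep{FSZ} isolate the
rounding step. Each edge $e$ is active independently with probability $x_e$, the
edges are revealed one at a time, and the scheme builds a matching from active
edges without revoking any decision. It is $\alpha$-selectable if every edge is
chosen with probability at least $\alpha x_e$.

One constant has guided the study of this problem. Suppose that each edge is
chosen with probability $\alpha x_e$, so that each vertex is free with
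probability at least $1-\alpha$. If the endpoints of an arriving edge were
independent, we could sustain this guarantee whenever $\alpha\le(1-\alpha)^2$,
that is, up to
\[
\alpha^*=\frac{3-\sqrt5}{2}=0.381966\ldots
\]
\citep{EFGT}. \citet{MMN} attained $\alpha^*$ on simple graphs with vanishing
activation probabilities. They also showed that schemes with a certain
concentration property cannot exceed it, even on trees. \citet{ANN} attained
$\alpha^*$ on all bipartite graphs with a \emph{stationary} scheme, whose output
distribution does not depend on the arrival order, and proved it optimal among
such schemes. They record a two-part conjecture, attributed to \citet{MMN}: no
OCRS exceeds $\alpha^*$, even on trees, and some OCRS attains it on every graph.
This leads to the following questions.

\begin{quote}\itshape
(i) Can an OCRS exceed the independence benchmark on all bipartite graphs?

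(ii) How much does the maximum-entropy method lose on general graphs?

(iii) Can any OCRS attain the independence benchmark on general graphs?
\end{quote}

\subsection{Our conceptual contribution: ``Overbooking''}

A stationary scheme has to be ready for any edge to arrive last. In a given
order, however, only a small part of the load at a vertex arrives late. We
therefore follow a plan with marginals $\beta x$, where $\beta$ is slightly
larger than a stationary scheme can deliver. Occasionally the plan asks for an
edge that turns out to be inactive. We call the resulting loss \emph{overflow}.
With a small probability, we discard the plan at the outset and use the whole
graph to repay the overflow. In this second branch almost every vertex stays
free, so repayment is cheap.

The coin that chooses the branch is shared by all vertices and correlates them
positively. This is how the scheme avoids the concentration barrier of
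\citet{MMN}. It avoids the stationarity barrier because the repayments depend on
the order.

\subsection{Our main technical contributions}

\hd{A quadratic bound on overflow.}
For a Gibbs distribution on matchings, we show that if each edge loses at most
$\Delta x_e$, then the total loss at a vertex is $O(\Delta^2)$. This holds for
every graph, every order and all activation probabilities. The proof bounds a
Riemann sum separately for each matching and needs no concentration estimate.

\hd{Bipartite matchings.}
Combining this bound with a classical correlation inequality gives a
$0.3826$-selectable OCRS (Theorem~\ref{thm:bip}). The numerical gain over
$\alpha^*$ is small, but it refutes the first part of the conjecture and
separates OCRSs from stationary OCRSs on bipartite graphs.

\hd{General matchings.}
We prove a sharp inequality for Gibbs distributions. Given an upper bound of at
most $3/7$ on the probability that each vertex is matched, two vertices are
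least likely to be free together when they are opposite corners of a four-cycle.
It follows that the maximum-entropy scheme is $(\sqrt3-1)/2$-selectable, which
proves a conjecture of \citet{ANN}. Overbooking then gives $0.3664$
(Theorem~\ref{thm:gen}).

\hd{An impossibility result below the benchmark.}
No OCRS for general graphs is $0.38$-selectable, even if it knows the order in
advance (Theorem~\ref{thm:neg}). This refutes the second part of the conjecture.

\medskip
Table~\ref{tab} compares these results with earlier bounds. By the reduction of
\citet{FSZ}, our guarantees are also competitive ratios for the corresponding
edge-arrival prophet inequalities. Appendix~\ref{app:related} discusses further
related work.

\begin{table}[ht]
\centering\small
\caption{Selectability for matchings under adversarial edge arrivals.}
\label{tab}
\begin{tabular}{llll}
\toprule
Setting & Previous bound & This paper & Section\\
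\midrule
Bipartite, OCRS & $\ge0.38196$ \citep{ANN} & $\ge0.3826$ & \ref{sec:bip}\\
General, stationary OCRS & $\ge1/3$ \citep{ANN} &
 $\ge(\sqrt3-1)/2\approx0.3660$ & \ref{sec:gen}\\
General, OCRS & $\ge0.344$ \citep{MMG} & $\ge0.3664$ & \ref{sec:gen}\\
General, OCRS & $\le0.390$ \citep{MMN} & $<0.38$ & \ref{sec:gen}\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries and Notation}

\hd{General setting.}
Graphs $G=(V,E)$ are finite and loopless, and may have parallel edges. We write
$\delta(u)$ for the edges at $u$ and $z^+$ for $\max\{z,0\}$. A vertex is
\emph{free} in a matching that does not cover it. Let $\cP$ be the convex hull
of the matchings of $G$, and let
\[
\widetilde\cP=\Bigl\{x\in[0,1]^E:\ \sum_{e\in\delta(u)}x_e\le1
\text{ for all }u\in V\Bigr\}\supseteq\cP .
\]
Our positive results hold for all $x\in\widetilde\cP$, and our negative result
uses a point of $\cP$. We delete edges with $x_e=0$.

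\begin{definition}[OCRS]
An OCRS knows $G$ and $x$. Each edge $e$ is active independently with
probability $x_e$. The edges arrive in an order that is fixed in advance and
unknown to the scheme. On seeing an edge and whether it is active, the scheme
irrevocably selects or rejects it. The selected edges must be active and form a
matching. The scheme is \emph{$\alpha$-selectable} if, for every order, it
selects each $e$ with probability at least $\alpha x_e$. It is
\emph{stationary} (an S-OCRS) if its output has the same distribution for all
orders.
\end{definition}

This is the adversary of \citet{EFGT}, \citet{MMG} and \citet{MMN}, and the one
in the conjecture above. The stationary schemes of \citet{ANN} also tolerate an
adversary who reorders edges after seeing past decisions. We do not claim this
for overbooking.

\hd{Gibbs distributions.}
Positive weights $(w_e)_{e\in E}$ define a \emph{Gibbs distribution}
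$\mu(M)\propto\prod_{e\in M}w_e$ on matchings. It has the largest entropy among
distributions with the same marginals $p_e=\mu(e\in M)$. Let $q_u$ be the
probability that $u$ is free, and $q_{uv}$ the probability that $u$ and $v$ are
both free. Deleting an edge $e=uv$ from the matchings that contain it gives
\begin{equation}\label{eq:pwq}
p_e=w_e\,q_{uv}.
\end{equation}
We use a standard property of minimal exponential families.

\begin{fact}[\citealp{WJ}, Section 3]\label{fact}
The map $w\mapsto p$ is a continuous bijection, with continuous inverse, from
$\mathbb R_{>0}^E$ onto the interior of $\cP$.
\end{fact}

The description of $\cP$ by \citet{Edm} implies
$\frac23\widetilde\cP\subseteq\cP$. So for $x\in\widetilde\cP$ and
$0<\beta<2/3$, there is a Gibbs distribution with marginals $\beta x$. Under it,
each vertex is matched with probability at most $\beta$.

The next lemma is not new. It follows from the path identity of \citet{HL}, and
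we prove it in Appendix~\ref{app:cov} for completeness.

\begin{lemma}[Vertex covariances]\label{lem:cov}
Under any Gibbs distribution, every vertex $a$ satisfies
\[
\sum_{b\ne a}|q_{ab}-q_aq_b|\le q_a(1-q_a).
\]
If the graph is bipartite and $a,b$ lie on opposite sides, then
$q_{ab}\ge q_aq_b$.
\end{lemma}

\section{OCRS via Overbooking}\label{sec:template}

This section turns lower bounds on $q_{uv}$ into an OCRS. As in \citet{ANN}, we
start from a Gibbs distribution. Unlike them, we do not need it to be
implementable.

\begin{proposition}[Overbooking]\label{prop:main}
Let $x\in\widetilde\cP$ and $0<\beta<2/3$, and let $\mu$ be the Gibbs
distribution with marginals $\beta x$. Suppose that $q_0\in(0,\beta)$ and $c>0$
satisfy
\[
q_{uv}\ge\max\{q_0,\ c\,q_u,\ c\,q_v\}\qquad\text{for every edge }uv .
\]
Put $\Delta=\beta-q_0$ and $D=\Delta^2/(2c\beta)$. Then, in every order,
Algorithm~\ref{alg} selects each edge $e$ with probability
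\[
\frac{\beta}{1+\Delta+2D}\,x_e .
\]
\end{proposition}

\subsection{The two-branch scheme}

Fix an order, and let $E_{<e}$ be the set of edges that precede $e$. For a
matching $R\subseteq E_{<e}$, define
\[
\pi_e(R)=\mu\bigl(e\in M\mid M\cap E_{<e}=R\bigr),\qquad
o_e=\EE_{M\sim\mu}\bigl[(\pi_e(M\cap E_{<e})-x_e)^+\bigr].
\]
We call $o_e$ the \emph{overflow} of $e$.

\begin{algo}[Overbook-or-Repair]\label{alg}
Before any edge arrives, choose the main branch with probability
$\theta=1/(1+\Delta+2D)$, and otherwise choose the repair branch.
\begin{description}[leftmargin=1.5em]
\item[Main branch.] Maintain a virtual matching $R$, initially empty. When $e$
arrives, let $\pi=\pi_e(R)$. If $e$ is active, then with probability
$\min\{1,\pi/x_e\}$ add it to $R$ and select it. If $e$ is inactive, then with
probability $(\pi-x_e)^+/(1-x_e)$ add it to $R$ without selecting it.
\item[Repair branch.] Let $a_e$ be the probability that, in a run of this
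branch, both endpoints of $e$ are free when $e$ arrives. If $e$ is active and
both endpoints are free, select it with probability
$o_e/\bigl((\Delta+2D)\,x_e\,a_e\bigr)$.
\end{description}
\end{algo}

The quantities $\pi_e$, $o_e$ and $a_e$ depend on the order only through the
arrivals up to $e$, so the scheme is online. The main branch is the sequential
sampler of \citet{ANN}, extended to the case $\pi>x_e$. The repair branch is the
exact-selection rule of \citet{EFGT}, with unequal targets.

Given $R$, the main branch adds $e$ to $R$ with probability $\pi_e(R)$. By
induction, $R$ is distributed as $M\cap E_{<e}$ when $e$ arrives. In particular
$R$, which contains all selected edges, is always a matching. Moreover,
\begin{equation}\label{eq:mainbranch}
\PP[e\text{ selected}\mid\text{main branch}]
=\EE\min\{\pi_e(R),x_e\}=\beta x_e-o_e .
\end{equation}

\subsection{Overflow as the cost of overbooking}

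\begin{lemma}[Overflow bounds]\label{lem:overflow}
Let $\mu$ be the Gibbs distribution with marginals $\beta x$, and fix any order.
\begin{enumerate}[label=(\alph*)]
\item Every edge $e=uv$ satisfies $o_e\le(\beta-q_{uv})^+x_e$.
\item If $\kappa$ is the minimum of $q_{uv}$ over the neighbors $v$ of $u$, then
\[
\sum_{e\in\delta(u)}o_e\le
\frac{q_u\bigl((\beta-\kappa)^+\bigr)^2}{2\beta\kappa}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $u$. For a matching $M$ in which $u$ is free, call $f\in\delta(u)$
\emph{open} if its other endpoint is also free. For $e\in\delta(u)$, let
$X_e(M)$ be the total weight of the open edges in $\delta(u)\setminus E_{<e}$.
This sum includes $w_e$ when $e$ is open.

Fix $e=uv$ and a matching $R\subseteq E_{<e}$. Let $\mathcal A_R$ be the set of
matchings $M$ with $M\cap E_{<e}=R$ in which $u$ and $v$ are free. Then
\begin{align*}
\mu(e\in M,\ M\cap E_{<e}=R)&=\sum_{M\in\mathcal A_R}\mu(M)\,w_e,\\
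\mu(M\cap E_{<e}=R)&\ge\sum_{M\in\mathcal A_R}\mu(M)\bigl(1+X_e(M)\bigr).
\end{align*}
For the inequality, consider each $M\in\mathcal A_R$ together with the matchings
$M\cup\{f\}$, where $f\in\delta(u)\setminus E_{<e}$ is open. All of them meet
$E_{<e}$ in $R$. They are distinct, since deleting the edge at $u$, if there is
one, recovers $M$.

Subtract $x_e$ times the second line from the first, take positive parts, and
sum over $R$. Since $x_e=w_eq_{uv}/\beta$ by \eqref{eq:pwq}, we obtain
\begin{equation}\label{eq:key}
o_e\le\sum_{M:\ u,v\text{ free}}\mu(M)\,w_e
\Bigl(1-\frac{q_{uv}}{\beta}\bigl(1+X_e(M)\bigr)\Bigr)^+ .
\end{equation}
Using $X_e\ge0$ gives
$o_e\le q_{uv}w_e(1-q_{uv}/\beta)^+=(\beta-q_{uv})^+x_e$, which is (a).

For (b), let $g(s)=\bigl(1-\frac\kappa\beta(1+s)\bigr)^+$. Summing
\eqref{eq:key} over $e\in\delta(u)$ yields
\[
\sum_{e\in\delta(u)}o_e\le\sum_{M:\ u\text{ free}}\mu(M)
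\sum_{e\text{ open in }M}w_e\,g\bigl(X_e(M)\bigr).
\]
Fix $M$ and list its open edges from last to first. The numbers $X_e(M)$ are
then the successive partial sums of their weights. So the intervals
$(X_e(M)-w_e,\,X_e(M)]$ are disjoint subsets of $[0,\infty)$. As $g$ is
nonnegative and nonincreasing, the inner sum is at most
\[
\int_0^\infty g(s)\,ds=\frac{\bigl((\beta-\kappa)^+\bigr)^2}{2\beta\kappa}.
\]
The outer sum contributes the factor $q_u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The hypotheses give $\kappa\ge q_0$ and $q_u/\kappa\le1/c$ at every
non-isolated vertex. Hence Lemma~\ref{lem:overflow} gives
\[
o_e\le\Delta x_e\quad\text{for all }e,\qquad
\sum_{e\in\delta(u)}o_e\le D\quad\text{for all }u .
\]
We show by induction that the repair branch is well defined and selects each $e$
with probability $o_e/(\Delta+2D)$. If this holds before $e$, then each endpoint
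of $e$ is already matched with probability at most $D/(\Delta+2D)$. A union
bound gives $a_e\ge\Delta/(\Delta+2D)$, so the acceptance probability is at most
$o_e/(\Delta x_e)\le1$. The activation of $e$ is independent of the past, and
the claim follows for $e$.

Finally, $(1-\theta)/(\Delta+2D)=\theta$. By \eqref{eq:mainbranch}, edge $e$ is
selected with total probability
$\theta(\beta x_e-o_e)+\theta o_e=\theta\beta x_e$.
\end{proof}

\section{Overbooking for Bipartite \& General Matchings}

It remains to bound $q_{uv}$ from below in each environment.

\subsection{Bipartite matchings}\label{sec:bip}

\begin{theorem}[OCRS for bipartite matchings]\label{thm:bip}
For every bipartite graph and every $x\in\widetilde\cP$, there is a
$0.3826$-selectable OCRS. In particular, the optimal selectability for bipartite
graphs is strictly larger than $(3-\sqrt5)/2$.
\end{theorem}

For context, the guarantee for this environment rose from $0.337$ \citep{EFGT}
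to $0.349$ \citep{MMG} and then to $\alpha^*$ \citep{ANN}. The best upper bound
we know of is $0.393$ \citep{MMN}. No guarantee above $\alpha^*$ was known even
for trees with vanishing activation probabilities.

\begin{proof}
Let $\alpha^*<\beta<2/3$, and let $\mu$ have marginals $\beta x$. By
Lemma~\ref{lem:cov}, every edge satisfies $q_{uv}\ge q_uq_v$, and
$q_u,q_v\ge1-\beta$. So Proposition~\ref{prop:main} applies with
$q_0=(1-\beta)^2$ and $c=1-\beta$. The selectability is
\begin{equation}\label{eq:bip}
\frac{\beta}{1+\Delta+\dfrac{\Delta^2}{\beta(1-\beta)}},
\qquad\Delta=\beta-(1-\beta)^2 .
\end{equation}
For $\beta=0.39$ we have $\Delta=0.0179$ and $\beta(1-\beta)=0.2379$. The
denominator is less than $1.01925$, and $0.39/1.01925>0.3826$.
\end{proof}

Formula \eqref{eq:bip} shows where the gain comes from. Without the quadratic
term it equals $1/(3-\beta)$. This function takes the value $\alpha^*$ at
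$\beta=\alpha^*$ and has positive slope there.

\subsection{General matchings}\label{sec:gen}

\begin{theorem}[OCRS for general matchings]\label{thm:gen}
Let $G$ be any graph and let $x\in\widetilde\cP$.
\begin{enumerate}[label=(\alph*)]
\item For $\alpha=(\sqrt3-1)/2$, the Gibbs distribution with marginals
$\alpha x$ is the output distribution of an $\alpha$-selectable S-OCRS.
\item There is a $0.3664$-selectable OCRS.
\end{enumerate}
\end{theorem}

\citet{ANN} proved (a) with $1/3$ in place of $(\sqrt3-1)/2$. They showed on
$K_4$ that the Gibbs distribution with marginals $\alpha x$ cannot give a larger
constant than $(\sqrt3-1)/2$, and conjectured that this value is always
attained. Part (a) is therefore tight for their method. Part (b) shows that it
is not optimal among all OCRSs.

\hd{Positive result.}
In a general graph, the endpoints of an edge may compete for a common neighbor
and be negatively correlated. The following lemma identifies the worst case.

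\begin{lemma}[Four-cycle inequality]\label{lem:c4}
Let $0<t\le1/2$, $K=2t(1+t)$ and $Z=1+4t+2t^2$. Suppose that a Gibbs
distribution matches every vertex with probability at most $K/Z$. Then
$q_{uv}\ge1/Z$ for all distinct vertices $u,v$.
\end{lemma}

Equality holds for opposite vertices of a four-cycle with all weights equal to
$t$. We derive Theorem~\ref{thm:gen} now and prove the lemma in
Appendix~\ref{app:c4}.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
For (a), take $t=(\sqrt3-1)/2$. Then $K=1$ and $Z=1+\sqrt3$, so
$K/Z=1/Z=\alpha$. Under the Gibbs distribution $\mu$ with marginals $\alpha x$,
Lemma~\ref{lem:c4} gives $q_{uv}\ge\alpha$ for every edge. By
Lemma~\ref{lem:overflow}(a), there is no overflow in any order. Hence the main
branch alone selects every edge of its virtual matching, and its output has
distribution $\mu$.

For (b), take $t=3/8$, so that $K=33/32$ and $Z=89/32$. Let
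$\beta=K/Z=33/89$ and $q_0=1/Z=32/89$. Under the Gibbs distribution with
marginals $\beta x$, Lemma~\ref{lem:c4} gives $q_{uv}\ge q_0$. Also
$q_u\le q_{uv}+\beta\le(1+\beta/q_0)\,q_{uv}$, and likewise for $q_v$. So
Proposition~\ref{prop:main} applies with $c=32/65$ and $\Delta=1/89$. The
selectability is
\[
\frac{33}{90+65/1056}=\frac{34848}{95105}>0.3664 .\qedhere
\]
\end{proof}

In part (a), equation \eqref{eq:pwq} gives $w_e\le x_e$. This implies the
stationary implementability condition of \citet{ANN}, so their
simulate-then-replace policy can be run with this distribution. Their reduction
for reusable products then gives a competitive ratio of
$(\sqrt3-1)/2-\varepsilon$ under general matching constraints, in place of
$1/3-\varepsilon$.

\hd{Negative result.}
The loss from common neighbors cannot be avoided entirely by any scheme.

\begin{theorem}[Upper bound for general matchings]\label{thm:neg}
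There are a simple graph, a point $x\in\cP$ and an arrival order on which no
OCRS is $0.38$-selectable, even one that knows the order in advance.
\end{theorem}

The proof is in Appendix~\ref{app:neg}. In its basic gadget, two vertices $u,v$
each spend half of their load on a common neighbor. They spend the other half on
small edges to vertices that have already seen almost all of their load. A final
small edge $uv$ then tests whether both are free. To pass this test, the scheme
must often match $u$ and $v$ simultaneously, and the small edges offer too few
chances to do so.

Since \citet{MMN} attain $\alpha^*$ on simple graphs with vanishing activation
probabilities, Theorem~\ref{thm:neg} also shows that those instances are not the
worst case.

\section{Conclusion \& Future Directions}

Let $\alpha_{\rm gen}$ and $\alpha_{\rm bip}$ be the optimal selectabilities for
general and bipartite graphs. We have shown that
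\[
0.3664\le\alpha_{\rm gen}<0.38<\frac{3-\sqrt5}{2}<0.3826\le\alpha_{\rm bip}.
\]
Neither constant is determined. Our main branch leaves a vertex unused whenever
it is covered by an inactive virtual edge, and reclaiming these vertices is a
natural next step. Algorithm~\ref{alg} is explicit, but it uses exact
probabilities and we have not analyzed its running time. Finally, we do not know
whether $\alpha^*$ can be exceeded on bipartite graphs when the adversary
chooses the order adaptively.

\appendix

\section{Further related work}\label{app:related}

\hd{Prophet inequalities and OCRSs.}
\citet{GW} obtained a $1/3$-competitive prophet inequality for bipartite
matchings with static prices. \citet{MNV} recently obtained selectability
$1/(k+1)$ for all $k$-matchoids, which specializes to $1/3$ for graph matchings.

\hd{Hard instances.}
\citet{MMG} proved an upper bound of $0.4$ using a four-cycle with two small
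diagonals. The same instance is the maximum-entropy barrier of \citet{ANN}, and
it suggested the form of Lemma~\ref{lem:c4}. Our hard gadget keeps one common
neighbor and the final small edge from that instance. It fills the remaining
load with small edges, which is the regime of the upper bounds of \citet{MMN}.

\hd{Correlations in Gibbs distributions.}
Bounds on the total correlation between vertex indicators also appear in work on
sampling matchings \citep{AASV,MY}. Lemma~\ref{lem:c4} addresses a different
question, namely the sharp bound for a single pair when all vertex marginals are
constrained.

\section{Deferred Proofs and Technical Details}

\subsection{Proof of Lemma~\ref{lem:cov} (Vertex covariances)}\label{app:cov}

Let $M,M'$ be independent samples, and put
$\xi_a=\one[a\text{ free in }M]-\one[a\text{ free in }M']$. Then
$\EE[\xi_a\xi_b]=2(q_{ab}-q_aq_b)$ for $a\ne b$. The components of
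$M\triangle M'$ are alternating paths and cycles, and $\xi_a\ne0$ exactly when
$a$ is an end of a path.

Exchanging $M$ and $M'$ on the component of $b$ is a probability-preserving
involution. It negates $\xi_b$, and it fixes $\xi_a$ when $a$ is in another
component. Those outcomes therefore cancel, and
\[
2(q_{ab}-q_aq_b)=\EE[\xi_a\xi_b\one_{\mathcal E_{ab}}],
\]
where $\mathcal E_{ab}$ is the event that $a$ and $b$ are the two ends of one
path. For fixed $a$, the events $\mathcal E_{ab}$ partition $\{\xi_a\ne0\}$,
which has probability $2q_a(1-q_a)$. This proves the first claim.

If $a,b$ are on opposite sides of a bipartite graph, the path has odd length.
Its first and last edges lie in the same matching, so $\xi_a\xi_b=1$ on
$\mathcal E_{ab}$. This proves the second claim. \qed

\subsection{Proof of Lemma~\ref{lem:c4} (Four-cycle inequality)}\label{app:c4}

\hd{Step (i): Passing to a critical distribution.}
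Suppose that the lemma fails for a Gibbs distribution with marginals $p$. By
Fact~\ref{fact}, there are Gibbs distributions with marginals $\tau p$ for
$\tau\in(0,1]$, and they vary continuously with $\tau$. The quantity
$\min_{a\ne b}q_{ab}$ is at least $1-2\tau$, and it is below $1/Z$ at $\tau=1$.
So it equals $1/Z$ for some $\tau<1$. We obtain a Gibbs distribution $\mu$ and
vertices $u\ne v$ such that
\begin{equation}\label{eq:crit}
1-q_a<K/Z\ \text{ for all }a,\qquad
q_{ab}\ge1/Z\ \text{ for all }a\ne b,\qquad q_{uv}=1/Z .
\end{equation}
We show that \eqref{eq:crit} is impossible. Merge parallel edges by adding their
weights, which does not change the law of the set of free vertices. Set
$w_{ab}=0$ for non-adjacent pairs.

\hd{Step (ii): Deleting $u$ and $v$.}
Let $H=G-u-v$. From now on, $a$ and $b$ range over vertices of $H$. Let $r_a>0$
and $r_{ab}$ be the probabilities that $a$ is free, and that $a,b$ are both
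free, under the Gibbs distribution of $H$ with the same weights. Define
\[
C_{ab}=r_{ab}-r_ar_b,\quad
A=\sum_aw_{ua}r_a,\quad B=\sum_aw_{va}r_a,\quad
Y=\sum_{a\ne b}w_{ua}w_{vb}r_{ab},
\]
where the last sum is over ordered pairs. Since $q_{uv}=1/Z$, the number
$Z\mu(\mathcal E)$ equals the total weight of the matchings in an event
$\mathcal E$, divided by the total weight of the matchings of $H$. Sorting
matchings by their edges at $u$ and $v$ gives
\[
Z=1+w_{uv}+A+B+Y,\qquad Zq_v=1+A,\qquad Zq_u=1+B .
\]
By \eqref{eq:crit} and $Z-K=1+2t$, we have $A,B>2t$. As $(1+2t)^2-Z=2t^2$,
\begin{equation}\label{eq:lower}
AB-Y=(1+A)(1+B)-Z+w_{uv}
\ge2t^2+(1+2t)(A+B-4t)>\frac t2(A+B).
\end{equation}

We split the left side among the vertices of $H$. Put
\begin{gather*}
s_a=w_{ua}+w_{va},\qquad \sigma_a=s_ar_a,\qquad
\nu_a=\frac1{r_a}\sum_{b\ne a}s_b(-C_{ab})^+,\\
m_a=r_a(w_{ua}B+w_{va}A)-\sum_{b\ne a}(w_{ua}w_{vb}+w_{va}w_{ub})\,r_{ab}.
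\end{gather*}
Then $\sum_am_a=2(AB-Y)$ and $\sum_a\sigma_a=A+B$. Expanding $A$ and $B$ gives
\begin{equation}\label{eq:m}
m_a=2w_{ua}w_{va}r_a^2-\sum_{b\ne a}(w_{ua}w_{vb}+w_{va}w_{ub})\,C_{ab}
\le\sigma_a\Bigl(\frac{\sigma_a}2+\nu_a\Bigr),
\end{equation}
because $2w_{ua}w_{va}\le s_a^2/2$ and $w_{ua}w_{vb}+w_{va}w_{ub}\le s_as_b$. We
will prove that
\begin{equation}\label{eq:goal}
\sigma_a/2+\nu_a\le t\qquad\text{for every }a .
\end{equation}
Summing \eqref{eq:m} then gives $2(AB-Y)\le t(A+B)$, contradicting
\eqref{eq:lower}.

\hd{Step (iii): The load on one vertex.}
Fix $a$. Write $r,\sigma,\nu$ for $r_a,\sigma_a,\nu_a$, and put $d=1-r$ and
$s^*=\max_bs_b$. First,
\begin{align*}
Z\mu(a\text{ is matched to }u\text{ or }v)
&=\sigma+\sum_{b\ne a}(w_{ua}w_{vb}+w_{va}w_{ub})\,r_{ab}\\
&=\sigma+r(w_{ua}B+w_{va}A)-m_a\ \ge\ (1+2t)\sigma-m_a .
\end{align*}
Second, counting only matchings that cover at most one of $u,v$,
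\begin{align*}
Z\mu(a\text{ is matched inside }H)
&\ge d+\sum_{b\ne a}s_b(r_b-r_{ab})\\
&=d(1+A+B-\sigma)-\sum_{b\ne a}s_bC_{ab}.
\end{align*}
Lemma~\ref{lem:cov}, applied to $H$, gives $\sum_{b\ne a}s_b|C_{ab}|\le s^*rd$.
Consequently
\[
\nu\le s^*d,\qquad\sum_{b\ne a}s_bC_{ab}\le s^*rd-2r\nu .
\]
The two loads sum to less than $K$ by \eqref{eq:crit}. Using \eqref{eq:m} and
$A+B>4t$, we obtain
\begin{equation}\label{eq:load}
K>(1+2t)\sigma-\sigma\Bigl(\frac\sigma2+\nu\Bigr)
+d(1+4t-\sigma)-s^*rd+2r\nu .
\end{equation}

\hd{Step (iv): Showing that $s^*<2t$.}
By \eqref{eq:pwq} and \eqref{eq:crit}, every $a$ satisfies
$s_a\le Z\bigl(\mu(ua\in M)+\mu(va\in M)\bigr)<K\le3t$. Apply \eqref{eq:load} to
a vertex with $s_a=s^*$, so that $\sigma=s^*r$. The terms containing $\nu$ add
up to $r\nu(2-s^*)\ge0$. Hence $K>\Gamma(s^*)$, where
\[
\Gamma(s)=(1+2t)sr-\tfrac12s^2r^2+d(1+4t-2sr).
\]
Using $t\le1/2$ and $r=1-d\le1$, we compute
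\begin{align*}
\Gamma(2t)-K&=(1-2t)d+(4t-2t^2)d^2\ \ge\ 3td^2,\\
\Gamma(3t)-\Gamma(2t)&=tr\bigl(1+2t-\tfrac52tr-2d\bigr)
\ \ge\ t(1-d)\bigl(\tfrac34-2d\bigr).
\end{align*}
Adding these gives
$\Gamma(3t)-K\ge t\bigl(\frac34-\frac{11}4d+5d^2\bigr)>0$, as the quadratic has
negative discriminant. Since $\Gamma$ is concave, $\Gamma\ge K$ on $[2t,3t]$.
Therefore $s^*<2t$.

\hd{Step (v): Conclusion.}
Fix any $a$. By Step (iv), we have $\sigma\le2tr$ and $\nu\le2td$, and
\eqref{eq:load} gives $K>\Phi(\sigma)$, where
\[
\Phi(z)=(1+2t)z-z\Bigl(\frac z2+\nu\Bigr)+d(1+4t-z)-2trd+2r\nu .
\]
For every real $z\le2tr$,
\[
\Phi'(z)=1+2t-z-\nu-d\ge1+2t-2tr-2td-d=r>0 .
\]
If \eqref{eq:goal} failed at $a$, then $2(t-\nu)<\sigma\le2tr$, and so
\[
K>\Phi(\sigma)\ge\Phi(2t-2\nu)=K-2t\nu+d+2td^2\ge K+(1-4t^2)d\ge K .
\]
This contradiction proves \eqref{eq:goal}, and with it the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:neg} (Upper bound for general matchings)}
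\label{app:neg}

\hd{Step (i): The instance.}
Let $\eta=10^{-5}$, $y=\frac12-\eta$, $J=\eta^{-2}$ and $n=1+2/\eta$. Take
disjoint vertex sets $P_0,\dots,P_J$ with $|P_j|=2n^{J+1-j}$. Define probability
distributions $\omega_j$ on $P_0\cup\dots\cup P_{j-1}$ by
\[
\omega_1=\mathrm{Unif}(P_0),\qquad
\omega_{j+1}=(1-\eta)\,\omega_j+\eta\,\mathrm{Unif}(P_j).
\]
For $z\in P_i$ we have $\omega_j(z)\le1/|P_i|\le\eta$.

For $1\le j\le J$, split $P_j$ into ordered pairs $(u,v)$ of \emph{terminals}.
Each pair receives a new vertex $a$ and forms a \emph{gadget} of level $j$. Its
edges arrive in the following order:
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item the \emph{spokes} $au$ and $av$, each with activation probability $y$;
\item the \emph{bundle} of $u$: an edge $uz$ with activation probability
$y\,\omega_j(z)$, for every $z\in P_0\cup\dots\cup P_{j-1}$;
\item the bundle of $v$, defined in the same way;
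\item the \emph{probe} $uv$, with activation probability $\eta$.
\end{enumerate}
Gadgets arrive one at a time, in increasing order of level. The graph is simple.

To see that $x\in\cP$, we build a random matching. Independently in each gadget,
a uniformly random terminal nominates its spoke. The other terminal nominates a
bundle edge, whose far endpoint is drawn from $\omega_j$. Keep a nominated edge
unless one of its endpoints is the far endpoint of another nominated bundle
edge. If two nominated edges share a vertex, it is the far endpoint of at least
one of them, so the kept edges form a matching.

Given that an edge is nominated, any endpoint of it in $P_i$ is the far endpoint
of another nominated edge with probability at most
$\sum_{j>i}|P_j|/|P_i|\le1/(n-1)=\eta/2$. So the edge is kept with probability
at least $1-\eta$. Now use this matching with probability $1-\eta$, and use the
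matching of all probes with probability $\eta$. Since $(1-\eta)^2/2\ge y$, the
resulting marginals dominate $x$. As $\cP$ is downward closed, $x\in\cP$.

\hd{Step (ii): The chance offered by a bundle.}
Fix an $\alpha$-selectable scheme for this instance and order. Let $\phi_j$ be
the fraction of $P_j$ not covered by a selected spoke or bundle edge of level
$j$. Define
\[
Q_1=1,\qquad Q_{j+1}=(1-\eta)Q_j+\eta\phi_j .
\]
Then $Q_j\in[0,1]$ is determined before level $j$ begins. Throughout that level,
the free vertices have $\omega_j$-mass at most $Q_j$.

For $0\le\omega\le\eta$ we have
$1-y\omega\ge1-\omega/2+\omega^2/8\ge e^{-\omega/2}$. Hence, given everything
that happened before a bundle of level $j$, the probability that it contains an
active edge with a free far endpoint is at most
\[
b(Q_j),\qquad\text{where }\ b(Q)=1-e^{-Q/2}.
\]

\hd{Step (iii): An inequality for one level.}
Condition on the history before level $j$, and write $Q=Q_j$ and $b=b(Q)$. For a
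uniformly random gadget of the level, define these conditional probabilities:
\begin{itemize}[itemsep=0pt]
\item $L_u$ and $L_v$, that the spoke at $u$, respectively $v$, is selected;
\item $T_u$ and $T_v$, that an edge of the corresponding bundle is selected;
\item $W_u$, that both $av$ and an edge of the bundle of $u$ are selected;
\item $W_v$, that $u$ is matched before the bundle of $v$ and an edge of that
bundle is selected;
\item $f$, that $u$ and $v$ are both free when the probe arrives.
\end{itemize}
Put $S=L_u+L_v+T_u+T_v$. The conditional mean of $\phi_j$ is
$\bar\phi=1-S/2$. The two spokes exclude each other, so both terminals are
matched before the probe with probability $W_u+W_v$. Thus $f=1-S+W_u+W_v$.

When the bundle of $v$ begins, $u$ is matched and $v$ is free with probability
$L_u+T_u-W_u$. Step (ii) therefore gives
\[
W_u\le bL_v,\qquad W_v\le b(L_u+T_u-W_u),\qquad T_v\le b(1-L_v),
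\]
and also $L_v\le y\le1/2$. The first two bounds imply
\[
W_u+W_v\le b(L_u+T_u)+b(1-b)L_v=bS-bT_v-b^2L_v .
\]
Set $\lambda=1.64$, $b_0=0.275$ and $\psi(Q)=\lambda-2e^{-Q/2}$. It follows that
\[
f+\frac\lambda2S+b_0T_v+b_0^2L_v
\le1+\psi(Q)\frac S2+(b_0-b)\bigl(T_v+(b+b_0)L_v\bigr).
\]
Here $0\le T_v+(b+b_0)L_v\le b+b_0L_v\le b+b_0/2$. Substituting
$S/2=(1-Q)+(Q-\bar\phi)$, we obtain
\begin{equation}\label{eq:level}
f+\frac\lambda2S+b_0T_v+b_0^2L_v
\le\max\{F_1(Q),F_2(Q)\}+\psi(Q)(Q-\bar\phi),
\end{equation}
where
\[
F_1(Q)=1+(1-Q)\psi(Q),\qquad
F_2(Q)=F_1(Q)+\bigl(b_0-b(Q)\bigr)\bigl(b(Q)+b_0/2\bigr).
\]

\hd{Step (iv): Both $F_1$ and $F_2$ are below $1.0697$ on $[0,1]$.}
Write $h=e^{-Q/2}=1-b$, so that $b<1/2<h$. Differentiating gives
\begin{align*}
F_1'&=h(3-Q)-\lambda, & F_1''&=-\tfrac h2(5-Q)\le-1,\\
F_2'&=F_1'+\tfrac h2\bigl(\tfrac{b_0}2-2b\bigr), &
F_2''&=F_1''+\tfrac h2\bigl(b-h-\tfrac{b_0}4\bigr)\le-1 .
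\end{align*}
Hence $\max F_i\le F_i(z)+F_i'(z)^2/2$ for any $z\in[0,1]$. Using
$e^{-0.345}=0.708220\ldots$ and $e^{-0.3}=0.740818\ldots$, we find
\[
F_1(0.69)<1.06931,\quad|F_1'(0.69)|<0.005,\qquad
F_2(0.6)<1.06963,\quad|F_2'(0.6)|<0.005 .
\]
The claim follows.

\hd{Step (v): Averaging over levels.}
Let $\Psi$ be an antiderivative of $\psi$. On $[0,1]$ we have $|\psi|\le1$ and
$|\psi'|\le1$. Since $Q_{j+1}-Q_j=\eta(\phi_j-Q_j)$, Taylor's theorem gives
\[
\eta\,\psi(Q_j)(Q_j-\phi_j)\le\Psi(Q_j)-\Psi(Q_{j+1})+\eta^2/2 .
\]
The right side telescopes, so on every sample path
\[
\frac1J\sum_{j=1}^J\psi(Q_j)(Q_j-\phi_j)\le\frac1{\eta J}+\frac\eta2\le2\eta .
\]

At every level, selectability of the spokes and bundle edges shows that each of
$L_u,L_v,T_u,T_v$ has expectation at least $\alpha y$. Selectability of the
probes gives $\EE f\ge\alpha$. Take expectations in \eqref{eq:level} and average
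over $j$. Using $2y=1-2\eta$, we obtain
\[
\alpha(1-2\eta)\Bigl(1+\lambda+\frac{b_0+b_0^2}2\Bigr)\le1.0697+2\eta=1.06972 .
\]
The last factor on the left equals $2.8153125$. For $\alpha\ge0.38$, the left
side would exceed $1.06979$. Therefore $\alpha<0.38$. \qed

\end{document}
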